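# Infinite divisibility and curvature by the fundamental theorem of calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Keshari and Misra proved that a kernel on a domain in $\mathbb C^m$ is locally infinitely divisible exactly when its curvature matrix is a positive definite function. We give a short, self-contained proof. One direction is a difference quotient and the other is a Riemann sum. No reproducing kernel Hilbert spaces, conditionally positive kernels or matrices of Taylor coefficients are used.

## 1. The theorem

Let $\Omega\subseteq\mathbb C^m$ be a domain. A kernel $M:\Omega\times\Omega\to\mathbb C$ is *positive*, written $M\succeq0$, if
$$
\sum_{a,b}c_a\bar c_b\,M(z_a,z_b)\ge0 \tag{1}
$$
for all finite families of points $z_a\in\Omega$ and scalars $c_a\in\mathbb C$. For an $m\times m$ matrix $A$, put $A[\xi,\eta]=\sum_{j,k}A_{jk}\xi_j\bar\eta_k$. A matrix-valued kernel $H$ is *positive* if
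$$
\sum_{a,b}H(z_a,z_b)[\xi_a,\xi_b]\ge0 \tag{2}
$$
for all finite families of points $z_a\in\Omega$ and vectors $\xi_a\in\mathbb C^m$. Points may be repeated. Such kernels are called "positive definite" in [BKM].

A kernel $M$ is *sesqui-holomorphic* if it is holomorphic in $(z,\bar w)$. We write $\partial_j=\partial/\partial z_j$, $\bar\partial_k=\partial/\partial\bar w_k$, and $\partial\bar\partial M$ for the matrix $(\partial_j\bar\partial_kM)_{j,k}$.

A *polarization* of a function $u$ is a sesqui-holomorphic kernel $L$ with $L(w,w)=u(w)$. We recall its standard properties.

- A real analytic $u$ has a polarization near each point $p$: replace $(w-p)^I(\bar w-\bar p)^J$ by $(z-p)^I(\bar w-\bar p)^J$ in its power series.
- On a domain the polarization is unique, because the derivatives of $u$ at $p$ determine those of $L$ at $(p,p)$.
- If $u$ is real, uniqueness gives $L(w,z)=\overline{L(z,w)}$.
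- By the chain rule, $\partial\bar\partial L$ polarizes the matrix $(\partial^2u/\partial w_j\partial\bar w_k)$.

As in [BKM], a function is *positive definite on $\Omega$* if it has a positive polarization on $\Omega\times\Omega$. The *curvature matrix* of a real analytic function $h>0$ is
$$
\Big(\frac{\partial^2\log h}{\partial w_j\,\partial\bar w_k}\Big)_{j,k=1}^m .
$$
A sesqui-holomorphic kernel $K$ with $K(w,w)>0$ is *infinitely divisible* if $K^t=e^{tL}\succeq0$ for all $t>0$. Here $L=\log K$ is the polarization of $\log K(w,w)$.

**Theorem (Biswas–Keshari–Misra).**

**(a)** *If $K$ is infinitely divisible on $\Omega$, then the curvature matrix of $K(w,w)$ is a positive definite function on $\Omega$.*

**(b)** *Let $h>0$ be real analytic on $\Omega$, and suppose its curvature matrix is a positive definite function on $\Omega$. Then every $p\in\Omega$ has a neighbourhood $\Omega_0$ carrying an infinitely divisible kernel $K$ with $K(w,w)=h(w)$. In fact, $\Omega_0$ can be any subdomain containing $p$ on which $\log h$ has a polarization.*

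This contains the main theorem of [BKM], Theorem 3.6 in the arXiv version, where $h(w)$ is written $\hat K(w,w)$. There, (a) is asserted only on some subdomain. If $\log K$ is not assumed to exist globally, one obtains that assertion by applying (a) on a small polydisc.

## 2. Previous proofs and what is new

**The original proof.** I refer throughout to the arXiv version of [BKM]. For (a), it shows that $\log K$ is conditionally positive and normalizes it using a lemma of Parthasarathy and Schmidt [PS]. It then differentiates inside a reproducing kernel Hilbert space, using a lemma of Curto and Salinas [CS].

Most of the work is in (b), in showing that
$$
D(z,w)=L(z,w)-L(z,p)-L(p,w)+L(p,p)
$$
is positive, where $L$ polarizes $\log h$. For this, [BKM] builds two auxiliary matrix-valued kernels and relates their matrices of Taylor coefficients by a block-diagonal congruence. It applies the Curto–Salinas coefficient criterion in both directions and then compresses to a scalar kernel.

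**A later proof of (a).** Ghara and Misra [GM, Proposition 2.3 and Corollaries 2.4, 2.5] show that $K^{2t}\,\partial\bar\partial\log K$ is a Gram kernel in a tensor product of reproducing kernel Hilbert spaces, and let $t\to0$. They also use the Curto–Salinas lemma. For the converse they refer to [BKM]. I know of no other proof of (b).

**Related classical ideas.** Normalizing a kernel at a point and then exponentiating goes back to Schoenberg [S]. The function $D(w,w)$ is Calabi's diastasis. Calabi's theory of Kähler immersions [C, LZ] tests the positivity of $D$ and $e^{tD}$ through their Taylor coefficients.

To my recollection, Horn [H] has the analogous criterion for a kernel on a real interval, in terms of $\partial^2\log K/\partial x\,\partial y$, proved through conditional positivity. I have not checked his text, but I credit the idea of integrating the mixed derivative to that work. The limit $t\to0$ is classical and appears in both [BKM] and [GM].

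**What is new.** The contribution is the proof. Both directions follow from one calculus identity, (3) below, applied directly to the defining inequalities (1) and (2).

| Step | Earlier proofs | This proof |
|---|---|---|
| Derivatives preserve positivity | Reproducing kernel spaces and a lemma of [CS] | A difference quotient |
| From $K^t$ to the curvature | Conditional positivity and [PS], or a tensor product computation | The chain rule |
| From the curvature to $D\succeq0$ | Auxiliary kernels, multi-index block matrices and the criterion of [CS] | A Riemann sum |

The proof reads the same for every $m$, and it uses no result from the references.

## 3. The proof

**Positive kernels.** Sums, nonnegative multiples and pointwise limits of positive kernels are clearly positive. If $M\succeq0$ is scalar and $g$ is any function, then $g(z)M(z,w)\overline{g(w)}\succeq0$: replace $c_a$ by $c_ag(z_a)$ in (1). On a finite set, the spectral theorem writes any positive scalar kernel as a sum of kernels $g(z)\overline{g(w)}$. Hence products of positive scalar kernels are positive, which is Schur's theorem.

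**The identity.** Let $M$ be sesqui-holomorphic. Let $\alpha$ be a $C^1$ path from $z_0$ to $z_1$ and $\beta$ a $C^1$ path from $w_0$ to $w_1$, both parametrized by $[0,1]$. Then
$$
\begin{aligned}
&M(z_1,w_1)-M(z_1,w_0)-M(z_0,w_1)+M(z_0,w_0)\\
&\qquad=\int_0^1\!\!\int_0^1\partial\bar\partial M\big(\alpha(r),\beta(s)\big)\big[\alpha'(r),\beta'(s)\big]\,dr\,ds,
\end{aligned}\tag{3}
$$
because the integrand equals $\frac{\partial^2}{\partial r\,\partial s}M(\alpha(r),\beta(s))$.

**Proof of (a).** Let $L=\log K$, fix $t>0$, and put $M=t^{-1}e^{tL}\succeq0$. Given points $z_a$, vectors $\xi_a$ and a small $\varepsilon>0$, apply (1) to the points $z_a+\varepsilon\xi_a$ and $z_a$ with coefficients $1/\varepsilon$ and $-1/\varepsilon$ respectively. By (3) for straight segments, the resulting inequality is
$$
\sum_{a,b}\int_0^1\!\!\int_0^1\partial\bar\partial M(z_a+r\varepsilon\xi_a,\;z_b+s\varepsilon\xi_b)[\xi_a,\xi_b]\,dr\,ds\ge0 .
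$$
Letting $\varepsilon\to0$ gives $\partial\bar\partial M\succeq0$. Now
$$
\partial_j\bar\partial_kM=e^{tL}\big(\partial_j\bar\partial_kL+t\,\partial_jL\;\bar\partial_kL\big)\longrightarrow\partial_j\bar\partial_kL
\qquad(t\to0).
$$
So $\partial\bar\partial L$, the polarization of the curvature matrix, is positive. ∎

**Proof of (b).** Let $L$ polarize $\log h$ on a domain $\Omega_0\ni p$, for instance a small polydisc. Then $H=\partial\bar\partial L$ polarizes the curvature matrix, so $H\succeq0$ by hypothesis and uniqueness. Put
$$
D(z,w)=L(z,w)-L(z,p)-L(p,w)+L(p,p).
$$
Given points $z_a\in\Omega_0$ and scalars $c_a$, choose $C^1$ paths $\gamma_a$ in $\Omega_0$ from $p$ to $z_a$. Writing the integral in (3) as a limit of Riemann sums gives
$$
\sum_{a,b}c_a\bar c_b\,D(z_a,z_b)
=\lim_{N\to\infty}\frac1{N^2}\sum_{(a,r),\,(b,s)}
H\big(\gamma_a(r),\gamma_b(s)\big)\big[c_a\gamma_a'(r),\,c_b\gamma_b'(s)\big],
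$$
where $r$ and $s$ run over $\{\frac1N,\frac2N,\dots,1\}$. Each sum on the right is an instance of (2), with points $\gamma_a(r)$ and vectors $c_a\gamma_a'(r)$. Hence $D\succeq0$.

Let $f(z)=L(z,p)-\frac12L(p,p)$. Since $L(w,z)=\overline{L(z,w)}$, we have $L(z,w)=f(z)+D(z,w)+\overline{f(w)}$. Therefore, for every $t>0$,
$$
e^{tL(z,w)}=e^{tf(z)}\Big(\sum_{n\ge0}\frac{t^n}{n!}D(z,w)^n\Big)\overline{e^{tf(w)}}\succeq0 .
$$
Thus $K=e^L$ is infinitely divisible on $\Omega_0$, and $K(w,w)=h(w)$. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

### 4.1. Simply connected domains

The applications in [BKM, §4] concern the whole disc, ball and polydisc. The same integral shows that no shrinking is needed there. This is in the spirit of Calabi's extension of local immersions [C].

**Proposition.** *If $\Omega$ is simply connected, one can take $\Omega_0=\Omega$ in (b).*

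*Proof.* It suffices to polarize $\log h$ on $\Omega$. Let $H$ polarize the curvature matrix on $\Omega$, and let $L$ polarize $\log h$ on a polydisc $B\ni p$. On $B\times B$ we have $H=\partial\bar\partial L$, so
$$
\partial_lH_{jk}=\partial_jH_{lk},\qquad \bar\partial_lH_{jk}=\bar\partial_kH_{jl}.
$$
By the identity theorem these equations hold on $\Omega\times\Omega$. Thus $\sum_jH_{jk}\,dz_j$ is closed in $z$, and $\sum_kH_{jk}\,d\bar w_k$ is closed in $w$.

For piecewise $C^1$ paths $\alpha$ from $p$ to $z$ and $\beta$ from $p$ to $w$, define
$$
D(z,w)=\int_0^1\!\!\int_0^1H(\alpha(r),\beta(s))[\alpha'(r),\beta'(s)]\,dr\,ds .
$$
Since $\Omega$ is simply connected, this is independent of both paths. Ending fixed paths with short variable segments shows that $D$ is sesqui-holomorphic.

By (3), the real analytic function $u(w)=\log h(w)-D(w,w)$ equals $2\operatorname{Re}f$ on $B$, with $f$ as in Section 3. By analyticity, $u$ is real and pluriharmonic on all of $\Omega$. Simple connectivity gives $u=g+\bar g$ with $g$ holomorphic on $\Omega$. Then $g(z)+D(z,w)+\overline{g(w)}$ polarizes $\log h$ on $\Omega$. ∎

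In particular, let $K$ be sesqui-holomorphic on a simply connected domain, with $K(w,w)>0$, and suppose its curvature matrix is a positive definite function there. By uniqueness of polarization, $K$ itself has no zeros and is infinitely divisible on the whole domain.

The proposition fails on the annulus $1<|w|<2$. There $h(w)=|w|$ has curvature $0$. A polarization $K$ of $h$ would satisfy $K(z,w)^2=z\bar w$, and so would give a holomorphic square root of $z$ on the annulus.

### 4.2. Kernels that are not sesqui-holomorphic

Kernels in [BKM] are sesqui-holomorphic by convention, although the statement of the theorem there says only "real analytic". The convention costs nothing. Part (b) uses only the diagonal $h$ of $\hat K$.

In part (a), the conclusion $\partial\bar\partial L\succeq0$ holds for any $C^2$ kernel $L$ such that $e^{tL}\succeq0$ for all $t>0$. To see this, apply (1) to the points
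$$
z_a+\varepsilon\xi_a,\qquad z_a+i\varepsilon\xi_a,\qquad z_a
$$
with coefficients $\frac1{2\varepsilon}$, $\frac{-i}{2\varepsilon}$, $\frac{i-1}{2\varepsilon}$. As $\varepsilon\to0$, these difference quotients tend to the Wirtinger derivative $\sum_j(\xi_a)_j\partial_j$ in the first variable and to $\sum_k\overline{(\xi_b)_k}\,\bar\partial_k$ in the second. This gives $\partial\bar\partial M\succeq0$, and the rest of the proof is unchanged.

## References

[BKM] S. Biswas, D. K. Keshari and G. Misra, *Infinitely divisible metrics and curvature inequalities for operators in the Cowen–Douglas class*, J. London Math. Soc. (2) **88** (2013), 941–956; arXiv:1207.2025.

[C] E. Calabi, *Isometric imbedding of complex manifolds*, Ann. of Math. (2) **58** (1953), 1–23.

[CS] R. E. Curto and N. Salinas, *Generalized Bergman kernels and the Cowen–Douglas theory*, Amer. J. Math. **106** (1984), 447–488.

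[GM] S. Ghara and G. Misra, *Decomposition of the tensor product of two Hilbert modules*, arXiv:1906.03687.

[H] R. A. Horn, *The theory of infinitely divisible matrices and kernels*, Trans. Amer. Math. Soc. **136** (1969), 269–286.

[LZ] A. Loi and M. Zedda, *Kähler immersions of Kähler manifolds into complex space forms*, arXiv:1712.04298.

[PS] K. R. Parthasarathy and K. Schmidt, *Positive definite kernels, continuous tensor products, and central limit theorems of probability theory*, Lecture Notes in Math. **272**, Springer, 1972.

[S] I. J. Schoenberg, *Metric spaces and positive definite functions*, Trans. Amer. Math. Soc. **44** (1938), 522–536.
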